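\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\mathrm w}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

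\begin{document}
\title{Multipliers of Bounded $s$-Variation in Mixed-Norm Lebesgue Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that functions of bounded $s$-variation on $\R$ are Fourier multipliers on $L^p(\R;L^q)$ whenever $|\frac1p-\frac12|<\frac1s$ and $|\frac1q-\frac12|<\frac1s$. This range is optimal up to its boundary. Earlier results needed the further condition $|\frac1p-\frac1q|<\frac1s$. In particular, bounded quadratic variation suffices for all $p,q\in(1,\infty)$. The main tool is a weak form of Rubio de Francia's inequality for arbitrary intervals, valid in spaces where the inequality itself fails.
\end{abstract}

\keywords{Fourier multipliers, bounded $s$-variation, mixed norms, Littlewood--Paley--Rubio de Francia inequality, UMD space}
\subjclass[2020]{Primary: 42A45, Secondary: 42B25, 46E30, 46E40, 60G46}
\maketitle

\section{Introduction}

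Let $X$ be a Banach space and $p\in(1,\infty)$. A bounded function $m\colon\R\to\C$ is a \emph{multiplier} on $L^p(\R;X)$ if $T_mf:=\F^{-1}(m\widehat f)$ defines a bounded operator on this space. For $s\in[1,\infty)$, let $V^s$ consist of all $m$ for which
\[
\|m\|_{V^s}:=\|m\|_\infty+\sup_{\xi_0<\dots<\xi_n}\Big(\sum_{k=1}^n|m(\xi_k)-m(\xi_{k-1})|^s\Big)^{1/s}<\infty .
\]
The larger class $V^s(\Delta)$ is obtained by asking for such a bound only on each dyadic interval $\pm[2^j,2^{j+1})$, uniformly in $j$.

If $X$ is a UMD space, then all functions in $V^1(\Delta)$ are multipliers \cite{Bou}. For $X=\C$ much rougher symbols are allowed. By a theorem of Coifman, Rubio de Francia and Semmes \cite{CRS}, all functions in $V^s(\Delta)$ are multipliers if $|\frac1p-\frac12|<\frac1s$.

The first vector-valued case to consider is $X=L^q(S)$, with $S$ a $\sigma$-finite measure space. The scalar counterexamples can be placed in either variable, so the best range one can hope for is
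\begin{equation}\label{eq:square}
\frac1s>\max\Big\{\Big|\frac1p-\frac12\Big|,\Big|\frac1q-\frac12\Big|\Big\}.
\end{equation}
This leads to two questions.
\begin{enumerate}[(i)]
\item Is every $m\in V^2$ a multiplier on $L^p(\R;L^q(S))$ for all $p,q\in(1,\infty)$?
\item More generally, is every $m\in V^s$ a multiplier in the range \eqref{eq:square}?
\end{enumerate}

The scalar theorem rests on Rubio de Francia's Littlewood--Paley inequality for arbitrary intervals \cite{RdF85}. Its $X$-valued version forces $p\ge2$ and type $2$ (see \cite{HTY}). Consequently, neither this inequality nor its dual is available when $p$ and $q$ lie on opposite sides of $2$. The following is known.
\begin{itemize}
\item If $X$ satisfies Rubio de Francia's inequality in $L^p$, one can take any $s<2$ (see \cite{HP}). This applies if $p>2$ and $X$ is a Banach function space whose $2$-concavification $X^2$ is UMD (see \cite{PSX,ALV1}).
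\item For $X=L^q(S)$, the results of Amenta, Lorist and Veraar \cite[Theorem 1.2 and Section 5]{ALV2} lead to \eqref{eq:square} together with the additional condition
\begin{equation}\label{eq:extra}
\frac1s>\Big|\frac1p-\frac1q\Big|.
\end{equation}
\item If $X=[Z,H]_\theta$ with $Z$ a UMD space and $H$ a Hilbert space, one can take $s<\frac2{2-\theta}$ (see \cite{DLV}). For $X=L^q(S)$ this means $s<\min\{q,q'\}$.
\end{itemize}
Most of these results also cover operator-valued symbols. However, as $p\to\infty$ and $q\to1$, each of the resulting ranges shrinks to $s=1$, even for scalar symbols. Table \ref{table} summarizes the situation.

\begin{table}[h]\footnotesize
\caption{\small Sufficient lower bounds on $1/s$ for $V^s$ on $L^p(\R;L^q)$.}\label{table}
\begin{tabular}{|c|c|c|}
\hline
Position of $p$ and $q$ & Earlier results & This paper\\ \hline
\rule{0pt}{12pt}same side of $2$ & $\max\{|\frac1p-\frac12|,|\frac1q-\frac12|\}$ & the same\\[0.6ex] \hline
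\rule{0pt}{12pt}opposite sides of $2$ & $|\frac1p-\frac12|+|\frac1q-\frac12|$ & $\max\{|\frac1p-\frac12|,|\frac1q-\frac12|\}$\\[0.6ex] \hline
\end{tabular}
\end{table}

Our main result removes \eqref{eq:extra} and answers both questions affirmatively.

\begin{theorem}\label{thm:intro}
Let $p,q\in(1,\infty)$ and $s\in[1,\infty)$ satisfy \eqref{eq:square}. Then for all $m\in V^s$,
\[
\|T_m\|_{\mathcal L(L^p(\R;L^q(S)))}\le C_{p,q,s}\|m\|_{V^s}.
\]
\end{theorem}

The theorem is optimal in two respects. The conclusion fails if the reverse strict inequality holds in \eqref{eq:square} (Example \ref{ex:square}). Also, $V^s$ cannot be replaced by $V^s(\Delta)$, because for that class \eqref{eq:extra} is necessary up to equality (Example \ref{ex:dyadic}). So, unlike in the scalar case, the two classes have different ranges. We do not treat the case of equality in \eqref{eq:square}.

The proof replaces the square function by its \emph{weak} counterpart. For $q<2<p$, disjoint intervals $I_1,\dots,I_N$ and any $\eps>0$, we prove
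\begin{equation}\label{eq:weakintro}
\Big\|\sup_{\|c\|_{\ell^2}\le1}\Big\|\sum_{k=1}^Nc_kT_{\one_{I_k}}f\Big\|_{L^q}\Big\|_{L^p(\T)}\le C_{p,q,\eps}N^\eps\|f\|_{L^p(\T;L^q)} .
\end{equation}
The weak square function is the norm of a matrix, which allows us to use inequalities for matrix-valued martingales. A version of \eqref{eq:weakintro} for Banach function spaces shows that $V^2$ consists of multipliers on $L^p(\R;X)$ for \emph{every} $p\in(1,\infty)$ if $X^2$ is UMD (Theorem \ref{thm:bfs}).

Several ingredients come from earlier work. The plan of treating smooth, well-separated pieces first is from \cite{RdF85}, and the passage from step functions to $V^s$ is from \cite{CRS}. We also use Maurey's change of density \cite{Mau}, Junge's dual Doob inequality \cite{Jun}, the Rademacher--Menshov decomposition, and a form of the heavy path decomposition of trees \cite{ST}. Lemma \ref{lem:matrix} is a weighted relative of the matrix Carleson embedding and John--Nirenberg estimates in \cite{NPTV,JX}.

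\bigskip

Section \ref{sec:weak} introduces weak square functions and estimates the UMD constant of the corresponding spaces. In Section \ref{sec:main} we prove \eqref{eq:weakintro} and Theorem \ref{thm:intro}. Section \ref{sec:bfs} treats Banach function spaces and optimality, and Section \ref{sec:open} lists two remaining problems. The matrix inequality is proved in the appendix.

\section{Weak Square Functions}\label{sec:weak}

\subsection{Fourier multiplier theory}
Let $\T=\R/\Z$ and $e_k(x)=\mathrm e^{2\pi ikx}$. Functions on $\T$ are also viewed as periodic functions on $\R$. For $\phi\colon\R\to\C$ we write $\phi(D)$ for the multiplier with symbol $\phi$, and we set $D_I:=\one_I(D)$. Conditional expectations with respect to a filtration $(\F_j)$ are denoted by $\E_j$. Throughout, $N\ge2$.

For a Banach function space $X$ and $r>0$, the concavification $X^r$ is given by $\|f\|_{X^r}=\||f|^{1/r}\|_X^r$. Saying that $X^2$ is UMD includes that it is a Banach space. The basic example is $X=L^q(S)$ with $2<q<\infty$.

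We use the following facts. For the UMD property we refer to \cite{HNVW1,HNVW2}.
\begin{enumerate}[(F1)]
\item\label{F1} Let $Z$ have UMD constant $\beta$ and let $p\in(1,\infty)$. Then the Riesz projection and the multipliers $\sum_{j}\theta_j\one_{\pm(2^j,2^{j+1}]}$ with $|\theta_j|\le1$ have norm at most $C_p\beta^A$ on $L^p(\T;Z)$, where $A$ is an absolute constant. See \cite[Chapter 5]{HNVW1} and \cite[Theorem 8.3.9]{HNVW2}.
\item\label{F2} For $\sigma\in(1,\infty)$ the Schatten class $S^\sigma$ is UMD. Moreover, by \cite{Jun}, positive semidefinite random matrices $b_j$ satisfy
\[
\Big\|\sum_j\E_jb_j\Big\|_{L^\sigma(S^\sigma)}\le C_\sigma\Big\|\sum_jb_j\Big\|_{L^\sigma(S^\sigma)}.
\]
\item\label{F3} If $E$ is a UMD Banach function space and $r\in(1,\infty)$, then for any filtration
\[
\big\|\max_j\E_j|w|\big\|_{L^r(E)}\le C\|w\|_{L^r(E)}
\]
(see \cite{RdF86,VY}). Taking $\ell^2$-sums shows that $C$ can be chosen to depend only on $r$ and on a bound for the UMD constant of $E$.
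\item\label{F4} (Garsia--Neveu, \cite[VI.99]{DM}.) Let $0=Z_0\le Z_1\le\dots\le Z_M$ be adapted. If $\E_j(Z_M-Z_{j-1})\le\E_j\Theta$ for all $j\ge1$, then $\|Z_M\|_r\le r\|\Theta\|_r$ for $r\in[1,\infty)$.
\end{enumerate}

An \emph{$N$-step function} is a function $\sum_{k=1}^Nc_k\one_{I_k}$ on $\R$ with disjoint intervals $I_k$ and $|c_k|\le1$. The next lemma is essentially \cite[Lemma 2]{CRS}.

\begin{lemma}\label{lem:steps}
Suppose that, for every $N$, all $N$-step functions have multiplier norm at most $CN^\alpha$ on $L^p(\R;X)$. If $\alpha<\frac1s$, then $\|T_m\|\lesssim\|m\|_{V^s}$ for all $m\in V^s$.
\end{lemma}
\begin{proof}
Let $\|m\|_{V^s}=1$, and let $\omega(\xi)\in[0,1]$ be the $s$-th power of the $s$-variation of $m$ on $(-\infty,\xi]$. Then $\omega$ is nondecreasing and $|m(\xi)-m(\eta)|^s\le|\omega(\xi)-\omega(\eta)|$. On each interval $\{l2^{-j}\le\omega<(l+1)2^{-j}\}$, replace $m$ by one of its values there, and call the result $m_j$. Then $m_j\to m$ uniformly, and $2^{(j-1)/s}(m_j-m_{j-1})$ is a $(2^j+1)$-step function. Summing over $j$ gives the claim.
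\end{proof}

\subsection{Definition and basic properties}

\begin{definition}
For a finite family $G=(G_k)_k$ in a Banach space $Y$, set
\[
\|G\|_{\w}:=\sup_{\|c\|_{\ell^2}\le1}\Big\|\sum_kc_kG_k\Big\|_Y=\sup_{\|g\|_{Y^*}\le1}\Big(\sum_k|\langle G_k,g\rangle|^2\Big)^{1/2}.
\]
We write $W_N(Y)$ for $Y^N$ with this norm, and $\|G\|_{L^p(\w)}$ for the norm of $\|G(\cdot)\|_\w$ in $L^p(\T)$.
\end{definition}

The norm is unchanged if the $G_k$ are permuted or multiplied by unimodular scalars, or if zeros are added. It does not increase if some $G_k$ are deleted. For independent random signs $\theta_l$, the second formula gives
\begin{equation}\label{eq:random}
\|(G_{k,l})_{k,l}\|_\w^2\le\E\Big\|\Big(\sum_l\theta_lG_{k,l}\Big)_k\Big\|_\w^2 .
\end{equation}

The main work takes place in the following finite-dimensional setting.

\medskip\noindent\textbf{Standing assumption.} \emph{$X_0$ is a fixed Banach function space such that $X_0^2$ is UMD, and $X=\C^n$ is a sublattice spanned by $n$ disjoint indicator functions. Implicit constants may depend on $X_0$, but not on $X$ or $N$.}

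\medskip
Put $E:=(X^2)^*$ and $W_N:=W_N(X^*)$. We regard $G\in W_N$ as the $n\times N$ matrix with columns $G_k$. For a positive semidefinite $n\times n$ matrix $A$, set
\[
\nu(A):=\sup_{\|g\|_X\le1}g^*Ag .
\]
The functional $\nu$ is monotone and sublinear. It satisfies
\[
\nu(GG^*)=\|G\|_\w^2\qquad\text{and}\qquad\nu(\diag w)=\|w\|_E\quad(w\ge0).
\]
The following is a form of Maurey's factorization theorem \cite{Mau}.

\begin{lemma}\label{lem:maurey}
For $A\ge0$ and $\eta>0$ there is a $w\in(0,\infty)^n$ with $A\le\diag w$ and $\|w\|_E\le C\nu(A)+\eta$.
\end{lemma}
\begin{proof}
Suppose that no $w\ge0$ with $\|w\|_E\le t$ satisfies $A\le\diag w$. Separating the compact convex set of the matrices $\diag w-A$ from the positive cone, we find $\Sigma\ge0$ with
\[
t\,\|(\Sigma_{ii})_i\|_{X^2}<\tr(\Sigma A).
\]
Let $\gamma$ be a centered Gaussian vector with covariance $\Sigma$. Since $X_0$ has finite cotype, the Khintchine--Maurey inequality \cite[Section 7.2]{HNVW2} gives
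\[
\tr(\Sigma A)=\E\,\gamma^*A\gamma\le\nu(A)\,\E\|\gamma\|_X^2\le C\nu(A)\|(\Sigma_{ii})_i\|_{X^2}.
\]
Hence $t<C\nu(A)$. So a suitable $w\ge0$ exists for $t=C\nu(A)$, and we add a small constant to each of its coordinates.
\end{proof}

\subsection{The UMD constant}
The distance from $W_N$ to $\ell^2_N(X^*)$ is at most $N^{1/2}$, which gives a trivial bound for its UMD constant. We need a much better one. Estimates of this kind are related to the operator space UMD property studied in \cite{Mus}, but we argue directly.

\begin{proposition}\label{prop:UMD}
For every $\eps>0$, the UMD constant of $W_N$ is at most $C_\eps N^\eps$.
\end{proposition}
\begin{proof}
It suffices to consider Paley--Walsh martingales and a single exponent (see \cite[Section 4.2]{HNVW1}). Let $(\F_j)_{j=0}^M$ be the dyadic filtration of $\{\pm1\}^M$, and let $\Phi\colon\{\pm1\}^M\to W_N$ be nonzero. Fix signs $\theta_j$ and set
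\[
\Phi_j=\E_j\Phi,\qquad\Psi=\sum_{j=1}^M\theta_j(\Phi_j-\Phi_{j-1}),\qquad\Psi_j=\E_j\Psi .
\]
We will show that
\begin{equation}\label{eq:L4L1}
\E\|\Psi\|_\w\lesssim_\eps N^\eps\,(\E\|\Phi\|_\w^4)^{1/4}.
\end{equation}
Applied on the atoms of $\F_j$, this gives $\E_j\|\Psi-\Psi_j\|_\w\lesssim N^\eps(\E_j\|\Phi\|_\w^4)^{1/4}$. The dyadic sharp maximal inequality and Doob's inequality then yield $\|\Psi\|_{L^5}\lesssim N^\eps\|\Phi\|_{L^5}$, as required.

\emph{Step 1: weights.} Lemma \ref{lem:maurey} provides a random $v>0$ with $\Phi\Phi^*\le\diag v$ and $\|v\|_{L^2(E)}\lesssim\|\Phi\|_{L^4}^2$. Let $\mathcal M$ be the maximal operator in \ref{F3}, and let $K$ be its norm on $L^2(E)$. Put $w=\sum_{h\ge0}(2K)^{-h}\mathcal M^hv$ and $w_j=\E_jw$. Then
\[
\Phi\Phi^*\le\diag w,\qquad\|w\|_{L^2(E)}\lesssim\|\Phi\|_{L^4}^2,\qquad w_j\le2Kw .
\]
So the coordinates $w^i$ are dyadic $A_1$-weights with a common constant. By the reverse H\"older inequality there is an $r>1$, depending only on $K$, with $\E_j(w^i)^r\lesssim(w^i_j)^r$.

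Write $\Phi^i$ for the $i$-th row of $\Phi$. For a row vector $y$, write $|y|^2$ for the $N\times N$ matrix $y^*y$. The inequality $\Phi\Phi^*\le\diag w$ is then equivalent to
\begin{equation}\label{eq:rows}
\sum_{i=1}^n\frac{|\Phi^i|^2}{w^i}\le I_N .
\end{equation}

\emph{Step 2: splitting the rows.} Let $\tau(i,l)$ be the first $j$ with $w^i_j>2^l$, and put $\tau(i,l)=M$ if there is none. We only consider $l\ge l_i$, where $l_i$ is the largest integer with $2^{l_i}<w_0^i$. Then $\tau(i,l_i)=0$. Since $w_{j+1}\le2w_j$, we also have $w^i_{\tau(i,l)}\le2^{l+1}$.

Let $\widetilde\Phi$ be the matrix with rows
\[
\widetilde\Phi^{i,l}=2^{-l/2}\big(\Phi^i_{\tau(i,l+1)}-\Phi^i_{\tau(i,l)}\big),
\]
and define $\widetilde\Psi$ from $\Psi$ in the same way. Then $\widetilde\Psi$ is the martingale transform of $\widetilde\Phi$ by the signs $\theta_j$. Moreover, $\Psi^i=\sum_l2^{l/2}\widetilde\Psi^{i,l}$, and only those $l$ with $2^l<2Kw^i$ contribute. Thus $\Psi=Q\widetilde\Psi$ for a matrix $Q$ with $QQ^*\le4K\diag w$. Consequently
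\begin{equation}\label{eq:Psi}
\|\Psi\|_\w^2\le4K\|\widetilde\Psi\|_{S^\infty}^2\|w\|_E .
\end{equation}

\emph{Step 3: estimate of $\widetilde\Phi$.} Set $u_{i,l}=2^l+2^{l(1-r)}(w^i)^r$. Then
\[
\E_{\tau(i,l)}u_{i,l}\lesssim2^l\qquad\text{and}\qquad\sum_{l\in\Z}\frac1{u_{i,l}}\lesssim\frac1{w^i}.
\]
By the conditional Cauchy--Schwarz inequality,
\[
\widetilde\Phi^*\widetilde\Phi\le6\sum_{i,l}2^{-l}|\Phi^i_{\tau(i,l)}|^2\lesssim\sum_{i,l}\E_{\tau(i,l)}\frac{|\Phi^i|^2}{u_{i,l}}=\sum_j\E_jb_j,
\]
where $b_j:=\sum_{i,l}\one_{\{\tau(i,l)=j\}}|\Phi^i|^2/u_{i,l}$. By \eqref{eq:rows} we have $\sum_jb_j\lesssim I_N$. Both parts of \ref{F2} now give, for $\sigma\in(1,\infty)$,
\[
\|\widetilde\Psi\|_{L^{2\sigma}(S^{2\sigma})}\lesssim_\sigma\|\widetilde\Phi\|_{L^{2\sigma}(S^{2\sigma})}\lesssim_\sigma N^{1/(2\sigma)}.
\]
Taking $\sigma$ large, \eqref{eq:L4L1} follows from \eqref{eq:Psi} and the Cauchy--Schwarz inequality.
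\end{proof}

\begin{corollary}\label{cor:cut}
Let $p\in(1,\infty)$ and $\eps>0$. For arbitrary intervals $I_1,\dots,I_N$ and trigonometric polynomials $G_1,\dots,G_N$ with values in $X^*$,
\[
\|(D_{I_k}G_k)_k\|_{L^p(\w)}\lesssim_{p,\eps}N^\eps\|(G_k)_k\|_{L^p(\w)}.
\]
\end{corollary}
\begin{proof}
For $a\in\Z$ we have $D_{[a,\infty)}=e_aD_{[0,\infty)}e_{-a}$, and modulating each column separately is an isometry of $L^p(\T;W_N)$. Now apply \ref{F1} and Proposition \ref{prop:UMD}.
\end{proof}

\section{Main Results}\label{sec:main}

\subsection{Statement of the results}
The following theorem contains \eqref{eq:weakintro} as the case $X=L^{q'}(S)$.

\begin{theorem}\label{thm:main}
Let $X$ be a Banach function space such that $X^2$ is UMD. Let $p\in(2,\infty)$ and $\eps>0$. Then for all disjoint intervals $I_1,\dots,I_N$ and all trigonometric polynomials $f\colon\T\to X^*$,
\[
\|(D_{I_k}f)_{k=1}^N\|_{L^p(\w)}\le C_{X,p,\eps}N^\eps\|f\|_{L^p(\T;X^*)}.
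\]
\end{theorem}

We first draw the consequences for multipliers.

\begin{corollary}[Step functions]\label{cor:step}
Let $X$ be as in Theorem \ref{thm:main}, let $p\in(1,\infty)$ and $\eps>0$. Every $N$-step function has multiplier norm at most $C_{X,p,\eps}N^{\frac12+\eps}$ on $L^p(\R;X)$ and on $L^p(\R;X^*)$.
\end{corollary}
\begin{proof}
By duality and interpolation it suffices to treat $p>2$, for both spaces. Let $m=\sum_kc_k\one_{I_k}$ be an $N$-step function.

For $X$ we use Rubio de Francia's inequality from \cite{PSX}, which states that
\[
\Big\|\Big(\sum_k|T_{\one_{I_k}}f|^2\Big)^{1/2}\Big\|_{L^p(\R;X)}\lesssim\|f\|_{L^p(\R;X)}.
\]
Together with the Cauchy--Schwarz inequality it gives the bound $CN^{1/2}$.

For $X^*$, note that $\|\sum_kc_kD_{I_k}f\|\le N^{1/2}\|(D_{I_k}f)_k\|_\w$ pointwise. So Theorem \ref{thm:main} gives the required bound on $\T$ for each of the symbols $m(h\,\cdot)$, $h>0$. To pass to $\R$, take $f$ and $g$ with $\widehat f\in C_c^\infty(\R)\otimes X^*$ and $\widehat g\in C_c^\infty(\R)\otimes X$. Set $f_h=\sum_k\widehat f(hk)e_k$, and define $g_h$ likewise. By Poisson summation, $h^{1/p'}\|f_h\|_p\to\|f\|_p$ and $h^{1/p}\|g_h\|_{p'}\to\|g\|_{p'}$ as $h\to0$. Furthermore, $h\langle m(hD)f_h,g_h\rangle$ is a Riemann sum for $\langle T_mf,g\rangle$. The estimate on $\R$ follows.
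\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
By Corollary \ref{cor:step}, $N$-step functions have norm $O(N^{\frac12+\eps})$ on $L^{p_1}(\R;L^{q_1}(S))$ for all $p_1,q_1\in(1,\infty)$. Here the case $q_1=2$ follows by interpolation. On $L^2(\R;L^2(S))$ they have norm at most $1$.

Let $\mu<\frac12$ be the right-hand side of \eqref{eq:square}, and pick $\theta\in(2\mu,1)$ with $\frac\theta2<\frac1s$. Define $p_1,q_1\in(1,\infty)$ by
\[
\frac1p=\frac{1-\theta}2+\frac\theta{p_1},\qquad\frac1q=\frac{1-\theta}2+\frac\theta{q_1}.
\]
Complex interpolation gives the bound $O(N^{\theta(\frac12+\eps)})$ on $L^p(\R;L^q(S))$. For small $\eps$, Lemma \ref{lem:steps} applies.
\end{proof}

Transference turns Theorem \ref{thm:intro} into a functional calculus estimate.

\begin{corollary}[Bounded groups]
Let $p,q,s$ be as in Theorem \ref{thm:intro}. Let $U$ be a $C_0$-group on $L^p(S_1;L^q(S_2))$ with $\|U(t)\|\le K$ for all $t\in\R$. Then for all $k\in L^1(\R)$,
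\[
\Big\|\int_\R k(t)U(t)\,\mathrm dt\Big\|\le C_{p,q,s}K^2\|\widehat k\|_{V^s}.
\]
\end{corollary}
\begin{proof}
By the transference principle \cite{CW}, the left-hand side is at most $K^2$ times the norm of $T_{\widehat k}$ on $L^p(\R;L^p(S_1;L^q(S_2)))$. Now apply Fubini's theorem and Theorem \ref{thm:intro}.
\end{proof}

\subsection{Preparatory lemmas}
In this subsection the standing assumption is in force. A \emph{bump adapted to} a bounded interval $J$ is a function $\phi\in C_c^\infty(\R)$, supported in $J$, with $|\phi|\le1$ and $|\phi'|\le|J|^{-1}$. Let $P_t(y)=\frac t{\pi(y^2+t^2)}$ be the Poisson kernel, with $P_0:=\delta_0$.

\begin{lemma}\label{lem:bessel}
Let $h$ be a scalar trigonometric polynomial and $t>0$.
\begin{enumerate}[(1)]
\item\label{it:b1} If the spectrum of $h$ lies in an interval of length $1/t$, then $|h|^2\lesssim P_t*|h|^2$.
\item\label{it:b2} If the $\phi_k$ are bumps adapted to disjoint intervals of length at least $1/t$, then $\sum_kP_t*|\phi_k(D)h|^2\le4P_t*|h|^2$.
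\end{enumerate}
\end{lemma}
\begin{proof}
For \ref{it:b1}, write $h=\kappa*h$ with a Schwartz function $\kappa$ satisfying $|\kappa|\lesssim P_t$, and use the Cauchy--Schwarz inequality.

For \ref{it:b2} it suffices to consider the point $0$. Put $u(y)=h(y)/(y+it)$, so that $u\in L^2(\R)$ and $P_t*|h|^2(0)=\frac t\pi\|u\|_2^2$. We have
\[
\phi_k(D)h=(y+it)\,\phi_k(D)u-\tfrac i{2\pi}\phi_k'(D)u .
\]
Hence $|\phi_k(D)h|/|y+it|\le|\phi_k(D)u|+t^{-1}|\phi_k'(D)u|$. The functions $\phi_k$ have disjoint supports, and both $\phi_k$ and $t^{-1}\phi_k'$ are bounded by $1$. Plancherel's theorem finishes the proof.
\end{proof}

We can now prove the smooth version of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:smooth}
Let $p\in(2,\infty)$, and let $\phi_1,\dots,\phi_N$ be bumps adapted to disjoint intervals $J_1,\dots,J_N$. Then for all trigonometric polynomials $f\colon\T\to X^*$,
\[
\|(\phi_k(D)f)_k\|_{L^p(\w)}\lesssim_p(\log N)^{7/2}\|f\|_{L^p(\T;X^*)}.
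\]
\end{proposition}
\begin{proof}
Put $G_k=\phi_k(D)f$ and fix $\eta>0$. By Lemma \ref{lem:maurey} and the continuity of $f$, there is a step function $w\colon\T\to(0,\infty)^n$ with
\[
ff^*\le\diag w\qquad\text{and}\qquad\|w\|_E\lesssim\|f\|_{X^*}^2+\eta
\]
pointwise.

Let $t_1>\dots>t_M$ be the distinct values of $|J_k|^{-1}$, and put $t_{M+1}=0$. Define $j(k)$ by $t_{j(k)}=|J_k|^{-1}$. Let $x_1$ be uniformly distributed on $\T$, and obtain $x_{j+1}$ from $x_j$ by adding an independent increment with density $P_{t_j-t_{j+1}}$. Write $x=x_{M+1}$ and $\F_j=\sigma(x_1,\dots,x_j)$. The point $x$ is uniform and independent of the increments. Therefore, for bounded $h$ and $l\ge j$,
\[
\E_jh(x_l)=P_{t_j-t_l}*h(x_j),\qquad\E[h(x_j)\mid x]=P_{t_j}*h(x).
\]
Consider the adapted matrices
\[
a_j:=\sum_{k:\,j(k)=j}G_k(x_j)G_k(x_j)^*,\qquad A:=\sum_{j=1}^Ma_j .
\]
The ranks of the $a_j$ add up to at most $N$. Lemma \ref{lem:bessel}\ref{it:b1}, applied to $g^*G_k$ for $g\in\C^n$, gives $G(x)G(x)^*\lesssim\E[A\mid x]$. By Jensen's inequality,
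\begin{equation}\label{eq:GA}
\|G\|_{L^p(\w)}^2\lesssim\|\nu(A)\|_{p/2}.
\end{equation}

Next we check a Carleson condition. For $g\in\C^n$ set $h=g^*f$ and $h_k=\phi_k(D)h$. Both parts of Lemma \ref{lem:bessel} give
\begin{align*}
\E_j\sum_{l\ge j}g^*a_lg&=\sum_{k:\,j(k)\ge j}P_{t_j-t_{j(k)}}*|h_k|^2(x_j)\\
&\lesssim\sum_{k:\,j(k)\ge j}P_{t_j}*|h_k|^2(x_j)\lesssim P_{t_j}*|h|^2(x_j).
\end{align*}
Since $|h|^2\le g^*(\diag w)g$, this shows
\[
\E_j\sum_{l\ge j}a_l\lesssim\diag(\E_jw(x)),\qquad1\le j\le M .
\]

Fix $r\in(1,p/2)$. We apply Lemma \ref{lem:matrix} to the chain started at time $j$ from the point $x_j$. Together with H\"older's inequality and \ref{F3}, it gives
\[
\E_j\,\nu\Big(\sum_{l\ge j}a_l\Big)\lesssim(\log N)^7\big(\E_j\|w(x)\|_E^r\big)^{1/r}\le(\log N)^7\,\E_j\Theta,
\]
where $\Theta:=\max_j(\E_j\|w(x)\|_E^r)^{1/r}$. The process $Z_j=\nu(\sum_{l\le j}a_l)$ is adapted and increasing, and $Z_M-Z_{j-1}\le\nu(\sum_{l\ge j}a_l)$. By \ref{F4} and Doob's inequality,
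\[
\|\nu(A)\|_{p/2}\lesssim(\log N)^7\|\Theta\|_{p/2}\lesssim(\log N)^7\big(\|f\|_{L^p(\T;X^*)}^2+\eta\big).
\]
Insert this into \eqref{eq:GA} and let $\eta\to0$.
\end{proof}

Arbitrary intervals cannot be covered by disjoint smooth bumps, because they may accumulate at a point. The next lemma deals with such lacunary configurations.

\begin{lemma}\label{lem:lacunary}
Let $p\in[2,\infty)$ and $\eps>0$, and let $F_1,\dots,F_N$ be $X^*$-valued trigonometric polynomials. For each $k$, let $\mathcal R_k$ be a family of disjoint intervals $(a,b]$ with $a,b\in\{0\}\cup2^\Z$. Assume that $\sum_k\#\mathcal R_k\le N$. Then
\[
\|(D_RF_k)_{k,\,R\in\mathcal R_k}\|_{L^p(\w)}\lesssim_{p,\eps}N^\eps\|(F_k)_k\|_{L^p(\w)}.
\]
The same holds for the reflected intervals $-R$.
\end{lemma}
\begin{proof}
List all endpoints as $s_0<\dots<s_M$, where $M<2N$. For $l\ge0$, let $\mathcal B_l$ consist of the intervals $(s_{2^lh},s_{2^l(h+1)}]$, where $h\ge0$ is an integer with $2^l(h+1)\le M$. These intervals are disjoint, and each is a union of intervals $(2^j,2^{j+1}]$. By \eqref{eq:random}, \ref{F1} and Proposition \ref{prop:UMD},
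\begin{equation}\label{eq:blocks}
\|(D_BF_k)_{k,\,B\in\mathcal B_l}\|_{L^p(\w)}^p\le\E\Big\|\sum_{B\in\mathcal B_l}\theta_BD_BF\Big\|_{L^p(\w)}^p\lesssim N^{\eps p}\|F\|_{L^p(\w)}^p .
\end{equation}

Each $R\in\mathcal R_k$ is a disjoint union of members of $\bigcup_l\mathcal B_l$, with at most two members from each $\mathcal B_l$. For fixed $k$, different $R$ use different members, because the $R$ are disjoint. So $(D_RF_k)_{k,R}$ is a sum of $O(\log N)$ families, each consisting of zeros and of distinct entries of one of the families in \eqref{eq:blocks}. The result follows after adjusting $\eps$.
\end{proof}

Finally, we show that the two situations above account for every family of intervals. For an interval $I$, let $\delta(I)$ be the power of $2$ with $\delta(I)\le|I|<2\delta(I)$.

\begin{lemma}\label{lem:chains}
Any family of $N$ disjoint bounded intervals of positive length can be split into $O(\log^2N)$ subfamilies with the following property. Each subfamily is a disjoint union of sets $\cC$, called \emph{chains}, and there are pairwise disjoint open intervals $U_\cC$ such that:
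\begin{enumerate}[(1)]
\item\label{it:c1} every $I\in\cC$ has distance at least $|U_\cC|/(60N)$ from $\R\setminus U_\cC$;
\item\label{it:c2} for distinct $I,I'\in\cC$, one of $\delta(I),\delta(I')$ is at least $100$ times the other;
\item\label{it:c3} if $c$ lies in the shortest member of $\cC$, then $I\subseteq(c-6\delta(I),c+6\delta(I))$ for every $I\in\cC$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\lambda=\lceil\log_2(100N)\rceil$. Split the family according to $\log_2\delta(I)$ modulo $\lambda$. Split it further into six parts by taking every sixth interval, from left to right, among those with the same value of $\delta$. Within one of the resulting $6\lambda$ families, different values of $\delta$ differ by a factor of at least $100N$. Intervals with the same $\delta$ have distance at least $5\delta$. We work inside one such family.

Fix $I$ and write $\delta=\delta(I)$. We choose $\rho\in[\delta,2\delta]$ such that both endpoints of $U_I:=I+(-\rho,\rho)$ have distance at least $\delta/(10N)$ from every $I'$ with $\delta(I')<\delta$. This is possible because each such $I'$ has length less than $\delta/(50N)$, so that the excluded values of $\rho$ have measure at most
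\[
2N\Big(\frac\delta{50N}+\frac\delta{5N}\Big)<\delta .
\]
Note that $|U_I|<6\delta$. If $\delta(I')<\delta$, then $U_{I'}$ lies within distance $\delta/(50N)$ of $I'$, so it is either contained in $U_I$ or disjoint from it. If $\delta(I')=\delta$ and $I'\ne I$, then $U_{I'}$ and $U_I$ are disjoint. Hence any two of the sets $U_I$ are nested or disjoint.

Let $n(I)$ be the number of $I'$ with $U_{I'}\subseteq U_I$. Split once more, into the classes $2^l\le n(I)<2^{l+1}$. If $I,I',I''$ are in the same class, then $U_I$ cannot contain two disjoint sets $U_{I'}$ and $U_{I''}$, since otherwise $n(I)\ge2^{l+1}$. So each class is a disjoint union of sets $\cC$ on which the $U_I$ are totally ordered by inclusion, and whose maximal elements $U_\cC$ are pairwise disjoint. Properties \ref{it:c1} and \ref{it:c2} hold by construction. Property \ref{it:c3} holds because $c\in U_I$ for all $I\in\cC$.
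\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The space $X$ is reflexive, so the simple functions in $X$ are dense. Hence there is a sublattice $X_1\subseteq X$, spanned by finitely many disjoint indicator functions, such that the restriction map $X^*\to X_1^*$ is almost isometric on the span of the Fourier coefficients of $f$. We may therefore work under the standing assumption.

We may also assume that $I_k=[a_k-\frac12,b_k+\frac12)$ with integers $a_k\le b_k$. Splitting the family of intervals into $O(\log^2N)$ parts costs a factor $O(\log^2N)$. So it suffices to treat one of the subfamilies in Lemma \ref{lem:chains}.

By Lemma \ref{lem:chains}\ref{it:c1} and a Whitney partition of unity on $U_\cC$, there is a function $\chi_\cC$ that equals $1$ on all members of $\cC$ and is a sum of $O(\log N)$ bounded multiples of bumps adapted to subintervals of $U_\cC$. Choose an integer $c_\cC$ in the shortest member of $\cC$, and put
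\[
F_\cC:=e_{-c_\cC}\,\chi_\cC(D)f .
\]
Since the $U_\cC$ are disjoint, Proposition \ref{prop:smooth} gives
\begin{equation}\label{eq:windows}
\|(F_\cC)_\cC\|_{L^p(\w)}\lesssim(\log N)^{9/2}\|f\|_{L^p(\T;X^*)}.
\end{equation}
For $I\in\cC$ we have $D_If=e_{c_\cC}D_{I-c_\cC}F_\cC$. The shortest members of the chains are therefore controlled by \eqref{eq:windows} and Corollary \ref{cor:cut}.

Every other member of $\cC$ lies entirely on one side of $c_\cC$. We treat those on the right, the left side being symmetric. Enumerate them as $I^1,I^2,\dots$ by increasing length, and put $\delta_i=\delta(I^i)$ and $\delta_0=0$. By Lemma \ref{lem:chains}\ref{it:c3}, $I^i-c_\cC\subseteq(0,6\delta_i)$. Since $\delta_{i+1}\ge100\delta_i$, the interval $I^{i+1}$ does not fit between $c_\cC$ and $I^i$, so it lies to the right of $I^i$. It follows that
\[
I^i-c_\cC\subseteq R_{\cC,i}:=(\delta_{i-1}/2,\,8\delta_i].
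\]
For fixed $\cC$, the intervals $R_{\cC,i}$ with $i$ even are disjoint, and so are those with $i$ odd. We apply Corollary \ref{cor:cut}, then Lemma \ref{lem:lacunary} for each parity, and finally \eqref{eq:windows}:
\begin{align*}
\|(D_{I^i-c_\cC}F_\cC)_{\cC,i}\|_{L^p(\w)}&\lesssim N^\eps\|(D_{R_{\cC,i}}F_\cC)_{\cC,i}\|_{L^p(\w)}\\
&\lesssim N^{2\eps}\|(F_\cC)_\cC\|_{L^p(\w)}\lesssim N^{3\eps}\|f\|_{L^p(\T;X^*)}.
\end{align*}
As $\eps>0$ was arbitrary, the theorem follows.
\end{proof}

\section{Banach function spaces and optimality}\label{sec:bfs}

\subsection{Banach function spaces}
Corollary \ref{cor:step} and Lemma \ref{lem:steps} cover all $s<2$. The openness of the UMD property for lattices allows us to go slightly further.

\begin{theorem}\label{thm:bfs}
Let $X$ be a Banach function space over $S$ such that $X^2$ is UMD, and let $p\in(1,\infty)$. Then there is an $s>2$ such that every $m\in V^s$ is a multiplier on $L^p(\R;X)$ and on $L^p(\R;X^*)$.
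\end{theorem}
\begin{proof}
By duality it suffices to consider $X$. The associate space $E=(X^2)'$ is UMD. By \cite[Theorem 4]{RdF86}, $E^r$ is a UMD Banach function space, up to renorming, for all $r>1$ close to $1$. Define $X_1$ by $X_1^2=(E^r)'$, so that $X_1^2$ is UMD.

In terms of Calder\'on products we have $E=(E^r)^{1/r}\cdot L^\infty(S)^{1/r'}$. Duality for such products \cite{Loz} gives $X^2=(X_1^2)^{1/r}\cdot L^1(S)^{1/r'}$. By \cite{Cal}, it follows that $X=[X_1,L^2(S)]_{1/r'}$.

For $r$ close enough to $1$ there is a $p_1\in(1,\infty)$ with $\frac1p=\frac1{rp_1}+\frac1{2r'}$. Interpolate between Corollary \ref{cor:step} on $L^{p_1}(\R;X_1)$ and Plancherel's theorem on $L^2(\R;L^2(S))$. This shows that $N$-step functions have norm $O(N^{(\frac12+\eps)/r})$ on $L^p(\R;X)$. For small $\eps$ the exponent is less than $\frac12$, and Lemma \ref{lem:steps} applies.
\end{proof}

For instance, the theorem covers all iterated Lebesgue spaces whose exponents lie in $(2,\infty)$, and all those whose exponents lie in $(1,2)$, for every $p\in(1,\infty)$.

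\subsection{Optimality}
Let $L^q(S)$ be infinite-dimensional. The multiplier norm on $L^p(\R;L^q(S))$ is then the supremum over $n$ of the norms on $L^p(\R;\ell^q_n)$, so it does not depend on $S$. If $m$ is continuous at the integers, this norm dominates that of $m|_\Z$ on $L^p(\T;L^q(S))$, by de Leeuw's restriction theorem (see \cite[Section 5.7]{HNVW1}). Below, a sequence is extended to $\R$ so that it is constant on each interval $[k-\frac12,k+\frac12)$.

\begin{example}\label{ex:square}
Testing on the functions $h(x)$ and $h(x+y)$ shows that the norm of a multiplier on $L^p(\T;L^q(\T))$ dominates its scalar norms on both $L^p(\T)$ and $L^q(\T)$.

Let $r>2$. By Khintchine's inequality there are signs $\theta_k$ with $\|\sum_{k=1}^N\theta_ke_k\|_r\lesssim N^{1/2}$, whereas $\|\sum_{k=1}^Ne_k\|_r\gtrsim N^{1-1/r}$. So the symbol $\sum_{k=1}^N\theta_k\one_{\{k\}}$ has norm $\gtrsim N^{\frac12-\frac1r}$ on $L^r(\T)$ and on $L^{r'}(\T)$. Its $V^s$-norm is $O(N^{1/s})$. Hence Theorem \ref{thm:intro} fails if $\frac1s$ is smaller than the right-hand side of \eqref{eq:square}.
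\end{example}

\begin{example}\label{ex:dyadic}
Let $q<p$. Put $n_j=4^jN$ for $1\le j\le N$, and $\phi=\frac1N\sum_{k=0}^{N-1}e_k$. Define
\[
m(n_j+k)=\mathrm e^{2\pi ijk/N},\qquad1\le j\le N,\quad0\le k<N,
\]
and $m=0$ at all other integers. On each dyadic interval, $m$ has $O(N)$ steps, so its norm in $V^s(\Delta)$ is $O(N^{1/s})$.

Let $f=(f_j)_{j=1}^N$ with $f_j(x)=e_{n_j}(x)\phi(x-j/N)$. Since $|\phi(x)|\le\min\{1,(2N|x|)^{-1}\}$ for $|x|\le\frac12$, we have $\|f(x)\|_{\ell^q}\le C_q$ for all $x$. On the other hand, $m(D)f_j=e_{n_j}\phi$ for every $j$. Therefore
\[
\|m(D)f\|_{L^p(\T;\ell^q_N)}=N^{1/q}\|\phi\|_p\gtrsim N^{\frac1q-\frac1p}.
\]
By this and duality, an estimate for the class $V^s(\Delta)$ requires $\frac1s\ge|\frac1p-\frac1q|$.
\end{example}

\section{Open problems}\label{sec:open}

The loss $N^\eps$ in Theorem \ref{thm:main} is harmless for our applications. We do not know whether it is really present.

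\begin{problem}
Does \eqref{eq:weakintro} hold with $N^\eps$ replaced by a constant, or by a power of $\log N$?
\end{problem}

Our argument dominates covariance matrices by diagonal ones. Lemma \ref{lem:maurey} allows this because $X^*$ is $2$-concave, and this tool is lost once the exponents alternate around $2$.

\begin{problem}
Is every $m\in V^2$ a multiplier on $L^p(\R;L^q(L^r))$ for all $p,q,r\in(1,\infty)$?
\end{problem}

\appendix
\section{A matrix inequality}

The constant in the following lemma does not depend on the size of the matrices. Only their total rank enters.

\begin{lemma}\label{lem:matrix}
Let $(\F_j)_{j=1}^M$ be a filtration on a probability space, with $M\le N$. Let $a_1,\dots,a_M$ be bounded, adapted, positive semidefinite $n\times n$ matrices with $\sum_j\rank a_j\le N$. Let $w$ be a random vector whose coordinates are positive, bounded, and bounded away from $0$. Suppose that
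\[
\E_j\sum_{l\ge j}a_l\le\diag(\E_jw),\qquad1\le j\le M .
\]
Then there is a random variable $\zeta\ge0$ such that
\[
\sum_{j=1}^Ma_j\le\zeta\,\diag\big(\max_j\E_jw\big)\qquad\text{and}\qquad\|\zeta\|_r\le C_r(\log N)^7,\quad1\le r<\infty .
\]
\end{lemma}
\begin{proof}
Let $L=1+\lfloor\log_2M\rfloor$. A \emph{block} is an integer interval $B=(u,v]=(2^lh,2^l(h+1)]$ contained in $(0,M]$. There are $L$ possible lengths, and each $(0,j]$ is a disjoint union of at most $L$ blocks. For Hermitian matrices $Y_1,\dots,Y_M$, set $Y_0=0$ and $Y_B=Y_v-Y_u$. By the Cauchy--Schwarz inequality, all positive semidefinite $c_j$ satisfy
\begin{equation}\label{eq:RM}
\sum_jY_jc_jY_j\le L\sum_{B=(u,v]}Y_B\Big(\sum_{j\ge v}c_j\Big)Y_B .
\end{equation}
If $(Y_j)$ is adapted, then $Y_B$ is $\F_v$-measurable. We use \eqref{eq:RM} three times.

\emph{Step 1: removing the weight.} Put
\[
\Lambda_j=\diag\big(\max_{l\le j}\E_lw\big)^{-1/2},\qquad b_j=\Lambda_ja_j\Lambda_j .
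\]
Fix $j_0$, and apply \eqref{eq:RM} to $Y_j=\Lambda_j$ and $c_j=a_j$ for $j\ge j_0$, with the indices shifted so that $j_0$ comes first. The $\Lambda_j$ are diagonal and decreasing. Hence $\sum_BY_B^2\le2\Lambda_{j_0}^2$, where the sum is over the blocks of any one length. Conditioning each term on $\F_v$ and using the hypothesis, we get
\begin{equation}\label{eq:carl}
\E_{j_0}\sum_{j\ge j_0}b_j\le L\,\E_{j_0}\sum_BY_B^2\diag w\le2L^2\Lambda_{j_0}^2\diag(\E_{j_0}w)\le\kappa I_n,
\end{equation}
where $\kappa:=2L^2$. In particular $b_j\le\kappa I_n$. The rank assumption then gives $\tr\sum_jb_j\le\kappa N$.

\emph{Step 2: moments.} Let $S_j=\sum_{l\le j}b_l$ and $S=S_M$. Let $\sigma\ge3$ be an integer and $t=(\sigma-1)/2\ge1$. By convexity of $A\mapsto\tr A^\sigma$ on the positive cone,
\[
\tr S^\sigma=\sum_j\big(\tr S_j^\sigma-\tr S_{j-1}^\sigma\big)\le\sigma\sum_j\tr(S_j^tb_jS_j^t).
\]
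Apply \eqref{eq:RM} with $Y_j=S_j^t$ and $c_j=b_j$, and then use \eqref{eq:carl}. This gives
\[
\E\tr S^\sigma\le\sigma L\kappa\sum_{B=(u,v]}\E\tr(S_v^t-S_u^t)^2 .
\]
The Araki--Lieb--Thirring inequality \cite{Ara} and $S_v\ge S_u$ imply
\[
\tr(S_u^tS_v^t)\ge\tr(S_u^{1/2}S_vS_u^{1/2})^t\ge\tr S_u^{2t}.
\]
Hence $\tr(S_v^t-S_u^t)^2\le\tr S_v^{2t}-\tr S_u^{2t}$, which telescopes over the blocks of each length. We conclude that
\[
\E\tr S^\sigma\le\sigma L^2\kappa\,\E\tr S^{\sigma-1}.
\]
Since $\tr S^2\le(\kappa N)^2$, iteration yields $\E\|S\|^\sigma\le N^2(\sigma L^2\kappa)^\sigma$. Choosing $\sigma=\lceil\max\{3,r,\log N\}\rceil$, we obtain $(\E\|S\|^r)^{1/r}\le C_r(\log N)^5$.

\emph{Step 3: restoring the weight.} Apply \eqref{eq:RM} with $Y_j=\Lambda_j^{-1}$ and $c_j=b_j$. These $Y_j$ are diagonal and increasing, so
\[
\sum_ja_j\le L\|S\|\sum_BY_B^2\le L^2\|S\|\,\Lambda_M^{-2}.
\]
The lemma follows with $\zeta=L^2\|S\|$.
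\end{proof}

\end{document}
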